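\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\B}{\mathbf B}

\begin{document}

\title[Rigidity for the Caffarelli-Kohn-Nirenberg equation]{Rigidity for the Caffarelli-Kohn-Nirenberg equation\\ via an ordinary differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that, in the symmetry range, the positive solutions of the critical Caffarelli-Kohn-Nirenberg equation in $\RR^d$, $d\geq2$, are the explicit radial ones, with no energy or decay assumption at infinity. The argument covers every intrinsic dimension. It rests on one spherical average, which blows up at a finite radius unless the solution is a bubble.
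\end{abstract}

\maketitle

\centerline{\textbf{AMS subject classification:} 35J91, 35B33, 35B53.}

\section{Introduction}

Let $d\geq 2$ and
\begin{equation}\label{par}
a<a_c:=\frac{d-2}{2}\,,\qquad a<b<a+1\,,\qquad p:=\frac{2d}{d-2+2(b-a)}\,.
\end{equation}
The condition on $b$ means that $p\in(2,2^*)$, with $2^*=\infty$ if $d=2$. The \emph{Caffarelli-Kohn-Nirenberg inequality} \cite{CKN} states that
$$
\left(\int_{\RR^d}|x|^{-bp}|u|^p\,dx\right)^{\frac2p}\leq C_{a,b}\int_{\RR^d}|x|^{-2a}|\nabla u|^2\,dx
$$
on the space $\mathcal D^{a,b}(\RR^d)$ of functions for which both integrals are finite. We write $u\in\mathcal D^{a,b}_{\rm loc}(\RR^d)$ if they are finite over bounded sets. Up to a constant factor, positive critical points solve
\begin{equation}\label{eq}
\dv\left(|x|^{-2a}\nabla u\right)+|x|^{-bp}u^{p-1}=0\quad\text{in }\RR^d\,.
\end{equation}
In terms of the \emph{intrinsic dimension} $n$ and of the exponent $\alpha$,
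$$
n:=\frac{d}{1+a-b}=\frac{2p}{p-2}>d\,,\qquad \alpha:=\frac{(1+a-b)(a_c-a)}{a_c-a+b}=\frac{2(a_c-a)}{n-2}\,,
$$
equation \eqref{eq} has the radial solution, or \emph{bubble},
$$
\mathcal U(x):=\left(n(n-2)\alpha^2\right)^{\frac{n-2}{4}}\left(1+|x|^{2\alpha}\right)^{-\frac{n-2}{2}}\,.
$$
The classification problem asks whether every positive solution is a rescaling of $\mathcal U$.

For the unweighted critical equation the problem was solved in \cite{CGS}, and for $a\geq0$ in \cite{CC}, in both cases by moving planes. For $a<0$ non-radial solutions may exist \cite{CW}, and by \cite{FS} they do as soon as the condition
\begin{equation}\label{FS}
\alpha\leq\sqrt{\frac{d-1}{n-1}}
\end{equation}
fails. Under \eqref{FS}, Dolbeault, Esteban and Loss \cite{DEL} classified the solutions of finite energy.

Three recent papers remove the energy assumption. Ciraolo and Polvara \cite{CP} treat low intrinsic dimensions under the stronger condition $\alpha^2\leq\frac{d-2}{n-2}$. Catino, Monticelli and Roncoroni \cite[Theorem 1.1]{CMR} reach the range \eqref{FS} when $2<n<4$, and for $n\geq4$ they need a pointwise bound at infinity. Their proof combines a divergence identity and cut-off estimates with the computations of \cite[Section 5]{DEL}. Li, Liu and Wu \cite{LLW} treat locally bounded solutions for every $n$. They use moving planes and a Liouville theorem for stable solutions to show that the energy is finite, and then apply the theorem of \cite{DEL}.

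The purpose of this paper is to give a direct proof of the following statement, which contains the main theorem of \cite{CMR} as the case $2<n<4$.

\begin{theorem}\label{main}
Assume \eqref{par} and \eqref{FS}, and let $u\in\mathcal D^{a,b}_{\rm loc}(\RR^d)$ be a positive solution of \eqref{eq}. Then $u(x)=\lambda^{a_c-a}\,\mathcal U(\lambda x)$ for some $\lambda>0$.
\end{theorem}

In view of \cite{LLW}, the contribution is the proof and not the range of $n$. We attach to $u$ a function $A$ of the single variable $t=\alpha\log|x|$ and show that $A''\geq A$, with equality everywhere only for bubbles. Regularity at the origin gives $A+A'=o(e^t)$ as $t\to-\infty$. If $u$ is not a bubble, $A$ must therefore grow exponentially. But then $A''\geq cA^{1+\sigma}$ for some $\sigma>0$, and $A$ blows up in finite time. No cut-off functions, energy estimates, moving planes or earlier classification theorems are involved, and $d=2$ is not a separate case. We use without proof only Bochner's formula, the first eigenvalue of the sphere and interior estimates for linear elliptic equations.

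Several ingredients have earlier sources. The cylindrical variables are those of \cite{CW}, and our unknown $f$ is the pressure function of \cite{DEL} written on the cylinder. Lemma \ref{identity} is an averaged form of the identity of Obata type \cite{Ob} in \cite[Lemma 2.1]{CMR}, together with \cite[Lemma 5.1]{DEL}: the quantity $e^{-t}(A+A')$ is a multiple of the flux of the vector field of \cite{CMR}. Lemma \ref{sphere} is a version of \cite[Lemmas 5.2 and 5.3]{DEL} (see also \cite{DELM}), and we prove it by extending to all dimensions the argument used there for $d=2$. The use of a quartic gradient term to obtain a priori bounds goes back to \cite{GS,BVV}, and the final blow-up is that of Keller and Osserman \cite{Ke,Os}.

\section{Preliminaries}

\subsection{Notation and a second order identity}

Set
$$
m:=d-1\,,\qquad N:=n-1>m\geq1\,,\qquad \kappa:=\frac{n-2}{2}=\frac{2}{p-2}\,.
$$
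Let $\Sigma$ be $\mathbb S^{m}$ with the round metric of radius $\alpha$. The symbols $\nabla$, $\Delta$, $\dv$ refer to $\Sigma$ from now on, a prime denotes $\partial_t$, and $\int$ denotes the \emph{average} over $\Sigma$ at fixed $t$. Positive constants $c,C$ may depend on $u$, but not on $t$. Condition \eqref{FS} says that the first positive eigenvalue $\lambda_1$ of $-\Delta$ and the Ricci curvature of $\Sigma$ satisfy
\begin{equation}\label{geom}
\lambda_1=\frac{m}{\alpha^2}\geq N\,,\qquad \Ric=\frac{m-1}{\alpha^2}\geq\frac{(m-1)N}{m}\,.
\end{equation}

Let $u$ be as in Theorem \ref{main}. Since $p<2^*$, it is smooth away from the origin. Define positive functions $\varphi$ and $f$ on $\RR\times\Sigma$ by
\begin{equation}\label{EF}
u(x)=\left(\alpha^2\kappa(\kappa+1)\right)^{\frac\kappa2}|x|^{a-a_c}\,\varphi\Big(\alpha\log|x|,\frac{x}{|x|}\Big)\,,\qquad \varphi=f^{-\kappa}\,.
\end{equation}
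Then \eqref{eq} and the local integrability of $|x|^{-bp}u^p$ become
\begin{equation}\label{eqphi}
\varphi''+\Delta\varphi-\kappa^2\varphi=-\kappa(\kappa+1)\varphi^{p-1}\,,\qquad \varphi\in L^p\big((-\infty,0)\times\Sigma\big)\,.
\end{equation}
In terms of $f$ the equation reads
\begin{equation}\label{eqf}
f''-f+\Delta f=n\psi\,,\qquad\text{where}\quad \psi:=\frac{(f')^2+|\nabla f|^2+1-f^2}{2f}\,,
\end{equation}
and the rescalings of $\mathcal U$ correspond to $f=\cosh(t-t_0)$, $t_0\in\RR$. The proof is built on
\begin{equation}\label{defE}
E:=f''-f-\psi=N\psi-\Delta f\qquad\text{and}\qquad A(t):=\int f^{1-N}E\,,
\end{equation}
which both vanish for these solutions.

\begin{lemma}\label{identity}
We have
\begin{align}
A'&=\int f^{-N}\left(f'E+\nabla f\cdot\nabla f'\right),\label{A1}\\
A''-A&=\int f^{-N}\left(\frac nN E^2+2|\nabla f'|^2+\B\right),\label{A2}
\end{align}
where $\B:=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-\frac1N(\Delta f)^2-(N-1)|\nabla f|^2$.
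\end{lemma}

\begin{proof}
Differentiating $f\psi$ in $t$ and along $\Sigma$ gives
$$
f\psi'=f'E+\nabla f\cdot\nabla f'\,,\qquad f\nabla\psi=f'\nabla f'+\tfrac12\nabla|\nabla f|^2-(f+\psi)\nabla f\,.
$$
We combine the first formula with $E'=N\psi'-\Delta f'$, and the second with $\nabla f''=\nabla f+n\nabla\psi-\nabla\Delta f$. This yields
\begin{align}
(f^{-N}E)'&=-\dv(f^{-N}\nabla f')\,,\label{c1}\\
(f^{-N}\nabla f')'&=\nabla(f^{-N}\psi)+f^{-N}\Big(\frac{N}{2f}\nabla|\nabla f|^2-\nabla\Delta f-(N-1)\nabla f\Big)\,.\label{c2}
\end{align}
Writing $A=\int f\,(f^{-N}E)$, using \eqref{c1} and integrating by parts, we get \eqref{A1}. In the same way,
$$
A''=\int f^{-N}\left(f''E+2|\nabla f'|^2\right)+\int\nabla f\cdot(f^{-N}\nabla f')'\,.
$$
By \eqref{c2}, two integrations by parts and Bochner's formula, the last integral equals
\begin{multline*}
\int f^{-N}\Big(-\psi\Delta f+\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f-(N-1)|\nabla f|^2\Big)\\
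=\int f^{-N}\Big(-\psi\Delta f+\frac{(\Delta f)^2}{N}+\B\Big)\,.
\end{multline*}
Now \eqref{A2} follows, because by \eqref{defE}
\[
(f''-f)E-\psi\Delta f=E^2+\psi(E-\Delta f)=E^2+\frac{E^2-(\Delta f)^2}{N}\,.\qedhere
\]
\end{proof}

\subsection{An integral estimate on the sphere}

The next lemma holds for any smooth positive function $f$ on $\Sigma$.

\begin{lemma}\label{sphere}
Let $q:=|\nabla f|^2/f$ and $\delta:=\frac{N-m}{m+2}>0$. Then
$$
\int f^{-N}\B\geq\delta\int f^{-N}q^2\,.
$$
\end{lemma}

\begin{proof}
Let $T$ be the trace-free part of $\nabla^2f$. By the curvature bound in \eqref{geom},
$$
\B\geq|T|^2+\frac{N-m}{mN}\left((\Delta f)^2-N|\nabla f|^2\right).
$$
The inequality $\int(\Delta h)^2\geq\lambda_1\int|\nabla h|^2$, applied to a function $h$ with $\nabla h=f^{-N/2}\nabla f$, gives $\int f^{-N}(\Delta f-\frac N2q)^2\geq N\int f^{-N}|\nabla f|^2$. Hence
\begin{equation}\label{s1}
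\int f^{-N}\B\geq\int f^{-N}\Big(|T|^2+\frac{N-m}{m}\Big(q\Delta f-\frac N4q^2\Big)\Big)\,.
\end{equation}
Let $S$ be the trace-free part of $df\otimes df/f$, so that $|S|^2=\frac{m-1}{m}q^2$. We have
$$
\dv(f^{-N}q\nabla f)=f^{-N}\Big(\frac{m+2}{m}\,q\Delta f+2\langle T,S\rangle-(N+1)q^2\Big)\,.
$$
Subtracting $\delta$ times this divergence, we rewrite the right-hand side of \eqref{s1} as
$$
\int f^{-N}\Big(|T-\delta S|^2+\delta\Big[N+1-\frac{(m+2)N}{4m}-\delta\,\frac{m-1}{m}\Big]q^2\Big)\,.
$$
Since $\delta\leq N/2$, the square bracket is at least $1+N/4$.
\end{proof}

\subsection{Pointwise estimates at the two ends}

The last lemma is of a standard kind (compare the appendix of \cite{DEL}). It accounts for the boundary term at the origin.

\begin{lemma}\label{ends}
We have $f\leq Ce^{|t|}$ on $\RR\times\Sigma$. Moreover, for some $\ell>0$, the function $f-\ell e^{-t}$ is bounded in $C^2\big((-\infty,0]\times\Sigma\big)$.
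\end{lemma}

\begin{proof}
Let $c=\min\varphi(0,\cdot)$. By \eqref{eqphi}, $\varphi-ce^{-\kappa|t|}$ cannot have a negative minimum in $\{t\neq0\}$. Its negative part vanishes at $t=0$ and at infinity, so $\varphi\geq ce^{-\kappa|t|}$. This is the first claim.

Now let $t\leq0$ and $G:=\kappa(\kappa+1)\varphi^{p-1}$. We view \eqref{eqphi} as a linear equation with potential $G/\varphi\in L^{n/2}((-\infty,0)\times\Sigma)$. Since $n/2>d/2$, the local boundedness estimate \cite[Theorem 4.1]{HL} gives
$$
\max\varphi(t,\cdot)\leq C\|\varphi\|_{L^p((t-1,t+1)\times\Sigma)}\to0\quad\text{as }t\to-\infty\,.
$$
Thus, for each $\beta\in(0,\kappa)$, we have $\varphi''+\Delta\varphi\geq\beta^2\varphi$ near $t=-\infty$, and $\varphi=O(e^{\beta t})$ by the maximum principle. As $(p-1)\kappa=\kappa+2$, it follows that $G=O(e^{(\kappa+3/2)t})$.

The average $\bar\varphi=\int\varphi$ is bounded and solves $\bar\varphi''-\kappa^2\bar\varphi=-\int G$. By variation of constants, $\bar\varphi=c_0e^{\kappa t}+O(e^{(\kappa+3/2)t})$, and $c_0>0$ by the first claim. Next, let $z=\varphi-\bar\varphi$ and $y=(\int z^2)^{1/2}$. Wherever $y>0$, the Cauchy-Schwarz inequality and $\kappa^2+\lambda_1\geq\kappa^2+N=(\kappa+1)^2$ give
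$$
y''\geq\frac1y\int zz''=\frac1y\int\left(|\nabla z|^2+\kappa^2z^2-zG\right)\geq(\kappa+1)^2y-Ce^{(\kappa+3/2)t}\,.
$$
For $K$ large, $y-K(2e^{(\kappa+1)t}-e^{(\kappa+3/2)t})$ therefore has no positive maximum in $(-\infty,0]$. It tends to $0$ at $-\infty$, so $y=O(e^{(\kappa+1)t})$.

Hence $\rho:=\varphi-c_0e^{\kappa t}$ is $O(e^{(\kappa+1)t})$ in $L^2(\Sigma)$, and it solves $\rho''+\Delta\rho-\kappa^2\rho=-G$. We apply interior estimates \cite[Chapters 6, 8 and 9]{GT} on slabs of fixed length. They first give $\rho=O(e^{(\kappa+1)t})$ in $C^1$. Then $G=O(e^{(\kappa+2)t})$ in $C^1$, and so $\rho=O(e^{(\kappa+1)t})$ in $C^2$. Consequently $f=c_0^{-1/\kappa}e^{-t}(1+O(e^t))$ in $C^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{identity} and \ref{sphere},
\begin{equation}\label{key}
A''-A\geq cJ\,,\qquad\text{where}\quad J:=\int f^{-N}(E^2+q^2)\,.
\end{equation}
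In particular $\Phi:=e^{-t}(A+A')$ is nondecreasing, since $\Phi'=e^{-t}(A''-A)$. By Lemma \ref{ends}, the functions $f+f'$, $\nabla f$, $\nabla f'$ and $nE=N(f''-f)-\Delta f$ are bounded as $t\to-\infty$. So \eqref{A1} gives
$$
\Phi=e^{-t}\int f^{-N}\big((f+f')E+\nabla f\cdot\nabla f'\big)=O(e^{(N-1)t})\to0\quad\text{as }t\to-\infty\,,
$$
and $\Phi\geq0$ on $\RR$.

We claim that $\Phi\equiv0$. If not, then for large $t$ we have $(e^tA)'=e^{2t}\Phi\geq ce^{2t}$, and hence $A\geq ce^t$. Set
$$
W:=\int f^{2-N}\,,\qquad X:=\sqrt{JW}\,.
$$
By the Cauchy-Schwarz inequality, $X\geq A\geq ce^t$ for large $t$. We show that, for such $t$ and some $\sigma>0$,
\begin{equation}\label{W}
W\leq CX^{1-\sigma}\,.
\end{equation}
If $N\leq2$, Lemma \ref{ends} gives $W\leq Ce^{(2-N)t}\leq CX^{2-N}$, which is \eqref{W} with $\sigma=N-1$. If $N>2$, we use Jensen's inequality, then $1\leq f^2+2f\psi$ and $N\psi=E+\Delta f$, and integrate by parts:
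$$
W^{\frac{N}{N-2}}\leq\int f^{-N}\leq W+\frac2N\int f^{1-N}\big(E+(N-1)q\big)\leq W+CX\,.
$$
Since $W\leq\frac12W^{\frac N{N-2}}+C$ and $X\geq1$ for large $t$, this is \eqref{W} with $\sigma=2/N$.

From \eqref{key} and \eqref{W} we obtain, for large $t$,
$$
A''\geq cJ=c\,\frac{X^2}{W}\geq cX^{1+\sigma}\geq cA^{1+\sigma}\,.
$$
As $A$ is eventually convex and tends to $+\infty$, eventually $A'>0$. Multiplying by $A'$ and integrating, we find $(A')^2\geq cA^{2+\sigma}-C$. Thus $(A^{-\sigma/2})'\leq-c$ for all large $t$, which is impossible for a positive function. The claim follows.

Therefore $A''=A$, and \eqref{key} gives $\nabla f\equiv0$ and $E\equiv0$. By \eqref{defE} we get $\psi=0$ and $f''=f$. Since $\psi=0$ means $f^2-(f')^2=1$, we conclude that $f=\cosh(t-t_0)$ for some $t_0\in\RR$. By \eqref{EF}, $u(x)=\lambda^{a_c-a}\,\mathcal U(\lambda x)$ with $\lambda=e^{-t_0/\alpha}$. \qed

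\begin{thebibliography}{99}

\bibitem{BVV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compos. Math. \textbf{53} (1984), 259--275.

\bibitem{CMR} G. Catino, D.D. Monticelli, A. Roncoroni, \emph{Rigidity of solutions to singular/degenerate semilinear critical equations}, J. Funct. Anal. \textbf{291} (2026), 111538. Numbering refers to arXiv:2506.15611.

\bibitem{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. \textbf{54} (2001), 229--258.

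\bibitem{CC} K.S. Chou, C.W. Chu, \emph{On the best constant for a weighted Sobolev-Hardy inequality}, J. Lond. Math. Soc. \textbf{48} (1993), 137--151.

\bibitem{CP} G. Ciraolo, C.C. Polvara, \emph{On the classification of extremals of Caffarelli-Kohn-Nirenberg inequalities}, Calc. Var. Partial Differential Equations \textbf{64} (2025); arXiv:2410.09478.

\bibitem{DEL} J. Dolbeault, M.J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{DELM} J. Dolbeault, M.J. Esteban, M. Loss, M. Muratori, \emph{Symmetry for extremal functions in subcritical Caffarelli-Kohn-Nirenberg inequalities}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 133--154.

\bibitem{FS} V. Felli, M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations \textbf{191} (2003), 121--142.

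\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes \textbf{1}, Amer. Math. Soc., 2011.

\bibitem{Ke} J.B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem{LLW} K. Li, M. Liu, J. Wu, \emph{Symmetry and classification of positive solutions of some weighted elliptic equations}, arXiv:2503.10272.

\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

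\end{thebibliography}

\end{document}
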